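\documentclass[a4paper, reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pin}{Pin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A note on characteristic surfaces bounded by topologically slice knots}
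\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a topologically slice knot $K$ such that, in every closed, oriented, smooth $4$-manifold, the genus of $\#^rK$ grows linearly in $r$. Here the genus is minimized over all smooth surfaces, orientable or not, whose mod $2$ homology class is zero or characteristic. In $\CP^2$ this condition is automatic, and in general no other mod $2$ class can be allowed. We deduce that the unrestricted genus is unbounded in indefinite manifolds such as $T^4\#\CP^2$, where the topological genus is at most one. The main tool is a Fr{\o}yshov-type inequality for spin $4$-manifolds with arbitrary $b^+$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold, and write $X^\times=X\sm\mathring{B^4}$. The \emph{$X$-genus} of a knot $K\subseteq S^3=\partial X^\times$ is
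\[
g_X(K)=\min\{g(F)\mid F\subseteq X^\times,\ \partial F=K\},
\]
where $F$ ranges over smooth, compact, connected, orientable, properly embedded surfaces. Locally flat surfaces give the topological version $g_X^{\mathrm{top}}$. Marengon, Miller, Ray and Stipsicz proved that $g_{\CP^2}$ is unbounded on topologically slice knots \cite[Theorem~1.1]{MMRS}, although $g_{\CP^2}^{\mathrm{top}}$ never exceeds one \cite{KPRT}. Their argument needs the intersection form to be definite and of rank one. The statement itself fails for $S^2\times S^2$ and $\CP^2\#\ol{\CP^2}$, where every knot bounds a disk \cite{Nor,Suz}.

We extend their theorem to all $4$-manifolds, and to nonorientable surfaces, by identifying the homology classes in which it remains true (Subsection~\ref{sec:main}). This gives new manifolds with unbounded genus (Subsection~\ref{sec:unrestricted}). The proof rests on an inequality for spin fillings (Subsection~\ref{sec:fillings}).

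\subsection{Relative minimal genus problem for even and characteristic surfaces}\label{sec:main}
From now on $4$-manifolds are smooth, compact, connected and oriented. Surfaces are smooth, compact, connected and properly embedded, but \emph{need not be orientable}. We write $\F=\Z/2$ and $b_i=\dim H_i(\,\cdot\,;\F)$, and $rK$ is the connected sum of $r$ copies of $K$.

A surface $F\subseteq X^\times$ determines a class $[F]\in H_2(X;\F)$. We call $F$ \emph{even} if $[F]=0$, and \emph{characteristic} if $[F]$ is dual to $w_2(X)$. Every surface in $(\CP^2)^\times$ is of one of these two types.

\begin{theorem}\label{thm:main}
There are a knot $K$ with Alexander polynomial one and a constant $\lambda>0$ with the following property. If $X$ is any closed $4$-manifold, $r\geq1$, and $F\subseteq X^\times$ is an even or characteristic surface bounded by $rK$, then
\[
b_1(F)\geq \lambda r-b_2(X).
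\]
\end{theorem}

The knots $rK$ are topologically slice in $B^4$ by \cite[Section~11.7]{FQ}. Since $g_4(rK)\leq rg_4(K)$, the order of growth is optimal. So is the condition on the mod $2$ class, as the Norman trick shows.

\begin{proposition}\label{prop:sharp}
Let $X=X'\#(S^2\times S^2)$ be closed and simply connected. If $\xi\in H_2(X;\F)$ is neither zero nor characteristic, then every knot bounds a disk in $X^\times$ representing $\xi$.
\end{proposition}

For these manifolds, therefore, the genus in a mod $2$ class is unbounded on topologically slice knots exactly when the class is zero or characteristic.

Earlier work dealt with even surfaces. Batson \cite{Bat} showed that their minimal first Betti number is unbounded for $X=S^4$, Sato and Tange \cite{ST} did so for $X=\#^n\CP^2$, and Sato \cite{Sat} for spin $X$. The even case of Theorem~\ref{thm:main} is a short deduction from an instanton inequality of Daemi, Liu and Miller Eismeier \cite{DLM}.

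Our main contribution is the characteristic case. For a \emph{fixed} integral class, versions of the $\frac{10}{8}$-theorem are a standard source of genus bounds; see e.g.\ \cite{MMP,Hak}. When all characteristic classes compete, that theorem only confines the normal Euler number of $F$ to an interval depending on the knot. The Euler numbers in this interval are the difficulty. There need not be a cyclic cover branched along $F$, and the bounds from $\tau$ or from correction terms require $X$ to be definite. We exclude them using Theorem~\ref{thm:fillings} below.

\subsection{Relative minimal genus problem without homological restrictions}\label{sec:unrestricted}
Because the bound in Theorem~\ref{thm:main} holds in every $4$-manifold, it can be applied in finite covers.

\begin{corollary}\label{cor:covers}
Let $K$ and $\lambda$ be as in Theorem~\ref{thm:main}. Let $X$ be a closed $4$-manifold such that $H^2(X;\F)$ is spanned by $w_2(X)$ and by products of classes of degree one. Then there is a constant $C_X$ such that every surface $F\subseteq X^\times$ bounded by $rK$ satisfies $b_1(F)\geq\lambda r-C_X$. In particular, $g_X$ is unbounded on topologically slice knots.
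\end{corollary}

For $X=\CP^2$ this strengthens \cite[Theorem~1.1]{MMRS}: the same knots work for both orientations of $\CP^2$, and for nonorientable surfaces, as asked in \cite[Problem~1]{ST}. The corollary also applies to $X=A\#\CP^2$, where $A$ is any connected sum of products of two closed orientable surfaces of positive genus. These manifolds have arbitrarily large $b^+$ and $b^-$, and all knots satisfy $g_X^{\mathrm{top}}\leq1$ in them.

In an arbitrary $4$-manifold, the homological restriction disappears if we use a link with $b_2(X)$ components.

\begin{corollary}\label{cor:links}
Let $K$ and $\lambda$ be as in Theorem~\ref{thm:main}, and let $X$ be a closed $4$-manifold with $m=b_2(X)\geq1$. If the components of the split union of $m$ copies of $rK$ bound disjoint surfaces $F_1,\dots,F_m\subseteq X^\times$, then $\sum_ib_1(F_i)\geq\lambda r-m$.
\end{corollary}

We do not determine whether $g_X$ is unbounded for every definite $X$, or for the $K3$-surface. Our obstructions survive connected sum with $S^2\times S^2$, so by Proposition~\ref{prop:sharp} they cannot exclude the remaining mod $2$ classes.

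\subsection{Spin fillings of connected sums}\label{sec:fillings}
Let $\delta$ be the Seiberg--Witten Fr{\o}yshov invariant with coefficients in $\F$, normalized as in \cite{Man16}, so that $\delta(\Sigma(2,3,5))=1$. A negative definite spin filling $W$ of a rational homology sphere $Y$ satisfies $-\sigma(W)/8\leq\delta(Y)$. For large connected sums, we show that definiteness can be dropped at a cost which is linear in $b^+$ and independent of the number of summands.

\begin{theorem}\label{thm:fillings}
Let $Y$ be a spin rational homology $3$-sphere and let $\epsilon>0$. There is a constant $C$ such that, for all $r\geq1$, every spin $4$-manifold $W$ with spin boundary $\#^rY$ satisfies
\[
-\frac{\sigma(W)}8\leq(\delta(Y)+\epsilon)\,r+C\,(b^+(W)+1).
\]
\end{theorem}

For $b^+(W)\leq2$ there are inequalities of this kind from $\Pin(2)$-equivariant homology \cite{Man16,Lin}. For general $b^+$, Manolescu \cite{Man14} obtained one from $K$-theory, but it involves a different invariant $\kappa$. We follow the outline of his argument, replacing $K$-theory by a quotient of Brown--Peterson cohomology which agrees with mod $2$ cohomology in a large range of degrees.

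\section{Signatures of spin fillings}\label{sec:spin}
Let $G=\Pin(2)=S^1\cup jS^1$. It acts on $\HH$ by left multiplication, and on $\Rt$ through $G/S^1=\{\pm1\}$. Let $v\in H^4(BG;\F)$ be the mod $2$ Euler class of $\HH$. Equivariant cohomology always means Borel cohomology.

Manolescu \cite{Man16} associates to a spin rational homology sphere $Y$ a stable equivalence class of triples $(Z,s,n)$ with $n\in\Q$. Here $Z$ is a pointed finite $G$-CW complex, $Z^{S^1}$ is $G$-homotopy equivalent to the one-point compactification $(\Rt^s)^+$, and $G$ acts freely on $Z\sm Z^{S^1}$. For each $Y$ we fix a representative with $s$ even. The next lemma lists what we need about this construction and about Manolescu's invariants $\alpha$ and $\delta$.

\begin{lemma}\label{lem:SW}
Let $Y,Y_1,\dots,Y_r$ be spin rational homology spheres.
\begin{enumerate}
\item \cite{Man16} If $(Z,s,n)$ represents $Y$, then $\alpha(Y)=2k-2n$, where $k\geq0$ is the least integer such that $v^k$ times the Thom class of $Z^{S^1}\simeq(\Rt^s)^+$ extends to a class in $\wt H_G^{s+4k}(Z;\F)$.
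\item \cite{Man16,Sto20} Let $(Z_i,s_i,n_i)$ represent $Y_i$, and put $s=\sum s_i$ and $n=\sum n_i$. Let $W$ be a spin filling of $Y_1\#\cdots\#Y_r$ with $H_1(W;\Q)=0$. For some $m,p,q\geq0$ there is a pointed $G$-map
\[
f\colon\big(\RR^m\oplus\Rt^{p+s}\oplus\HH^{q+n-\sigma(W)/16}\big)^+\longrightarrow\big(\RR^m\oplus\Rt^{p+b^+(W)}\oplus\HH^q\big)^+\wedge Z_1\wedge\dots\wedge Z_r
\]
which is a homotopy equivalence on $G$-fixed sets.
\item \cite[Theorem~1.3]{Sto17} We have $\lim_{r\to\infty}\alpha(\#^rY)/r=\delta(Y)$.
\item \cite{Man16} Let $V$ be a positive definite filling of $Y$ with $H_1(V;\Q)=0$. If a spin$^c$ structure $\mathfrak s$ on $V$ extends the spin structure of $Y$, then $8\delta(Y)\leq c_1(\mathfrak s)^2-\sigma(V)$.
\end{enumerate}
\end{lemma}

The map in (2) is the relative Bauer--Furuta invariant of $W$, followed by the local equivalence between the Floer spectrum of a connected sum and the smash product of the Floer spectra. Item (4) is Fr{\o}yshov's inequality for $-V$, together with $\delta(-Y)=-\delta(Y)$.

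Let $BP$ be the Brown--Peterson spectrum at the prime $2$. Thus $BP_*=\Z_{(2)}[v_1,v_2,\dots]$, where the $v_i$ are the Araki generators, of degree $2^{i+1}-2$. For each $h\geq1$ there is a homotopy associative ring spectrum $E=P(h)$, with a ring map $BP\to E$ inducing the quotient map
\[
BP_*\longrightarrow E_*=BP_*/(2,v_1,\dots,v_{h-1})=\F[v_h,v_{h+1},\dots];
\]
see \cite{JW,Str}. Complex vector bundles thus have Thom and Euler classes in $E$-cohomology, coming from $BP$. By \cite[Appendix~A2]{Rav}, the formal group law $\Phi$ of $E$ has $2$-series
\begin{equation}\label{eq:2series}
[2](z)=v_hz^{2^h}+_\Phi v_{h+1}z^{2^{h+1}}+_\Phi\cdots.
\end{equation}

Let $\Gamma=\langle j\rangle\cong\Z/4$, and let $L$ be a faithful complex character of $\Gamma$. As real representations of $\Gamma$ we have $\HH\cong L\oplus L$ and $\Rt^2\cong L^{\otimes2}$, and we use these complex structures. If $x\in E^2(B\Gamma)$ is the Euler class of $L$, then the Euler classes of $\HH$ and $\Rt^2$ are $x^2$ and $y:=[2](x)$.

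\begin{lemma}\label{lem:valuation}
There is a ring homomorphism $\phi\colon E^*(B\Gamma)\to\F[[t]]$ such that $\phi(x)=t$ and $\phi(y)$ is a unit multiple of $t^{2^{h+1}}$.
\end{lemma}

\begin{proof}
The ring $E^*(\CP^\infty)=E^*[[x]]$ is a quotient of $BP^*[[x]]$, hence commutative. It is an integral domain, and $[4](x)\neq0$ by \eqref{eq:2series}. The Gysin sequence of the circle bundle $B\Gamma\to\CP^\infty$ therefore gives $E^*(B\Gamma)=E^*[[x]]/([4](x))$.

Put $d=2^h$. Substitute $v_h=u$, $v_{h+1}=1$, and $v_i=0$ for $i>h+1$. Since $\Phi(a,b)\equiv a+b\bmod ab$, Equation~\eqref{eq:2series} becomes
\[
[2](z)=z^d\big(u+z^d+z^{2d}\rho(u,z)\big)\qquad\text{for some }\rho\in\F[u][[z]].
\]
Let $\eta=[2](t)\in t^d\,\F[u][[t]]$, and consider the equation
\[
u=\eta^d+\eta^{2d}\rho(u,\eta).
\]
Its right side lies in $t^{d^2}\F[u][[t]]$, so as a function of $u$ it is a $t$-adic contraction of $\F[[t]]$. Hence there is a solution $u_0\in t^{d^2}\F[[t]]$. For $u=u_0$ we have $[4](t)=[2](\eta)=0$, so our substitution together with $x\mapsto t$ defines $\phi$. Since $d^2>d$, the series $\phi(y)=t^d(u_0+t^d+t^{2d}\rho(u_0,t))$ has leading term $t^{2d}$.
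\end{proof}

\begin{lemma}\label{lem:lift}
Let $(Z,s,n)$ represent $Y$, and write $\alpha(Y)=2k-2n$. There is an integer $h(Y)\geq1$ such that, for all $h\geq h(Y)$, some class $\theta\in\wt E_\Gamma^{s+4k}(Z)$ restricts to $x^{2k}y^{s/2}\in E^*(B\Gamma)$ on $Z^G\simeq S^0$.
\end{lemma}

\begin{proof}
Let $\omega\in\wt E^{s+4k}_\Gamma(Z^{S^1})$ be $x^{2k}$ times the Thom class of $\Rt^s$. It restricts to $x^{2k}y^{s/2}$ on $Z^G$. So it suffices to show that the coboundary of $\omega$ vanishes in
\[
E_\Gamma^{s+4k+1}(Z,Z^{S^1})\cong E^{s+4k+1}(Z/\Gamma,Z^{S^1}/\Gamma).
\]
This isomorphism holds because $\Gamma$ acts freely on $Z\sm Z^{S^1}$. The pair on the right has the homotopy type of a finite CW pair, say of dimension $N$. Choose $h(Y)$ with $2^{h(Y)+1}-2>N$.

The fiber $E'$ of the Postnikov truncation $E\to H\F$ has $\pi_iE'=0$ for $i<2^{h+1}-2$. By the Atiyah--Hirzebruch spectral sequence, the $E'$-cohomology of our pair vanishes in nonnegative degrees. Therefore the map
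\[
E_\Gamma^{s+4k+1}(Z,Z^{S^1})\longrightarrow H_\Gamma^{s+4k+1}(Z,Z^{S^1};\F)
\]
is injective. The class $\omega$ comes from $BP$, and the composite $BP\to E\to H\F$ is the usual ring map. So the image of $\omega$ in mod $2$ cohomology is the restriction to $\Gamma$ of $v^k$ times the Thom class. By Lemma~\ref{lem:SW}\,(1) this image extends over $Z$. Its coboundary is thus zero, and so is that of $\omega$.
\end{proof}

The point of the next inequality is that the coefficient of $b^+$ does not grow with $r$.

\begin{proposition}\label{prop:alpha}
Let $W$ be a spin filling of $Y_1\#\cdots\#Y_r$, where the $Y_i$ are spin rational homology spheres. If $h\geq h(Y_i)$ for all $i$, then
\[
-\frac{\sigma(W)}8\leq\sum_{i=1}^r\alpha(Y_i)+2^h\,(b^+(W)+1).
\]
\end{proposition}

\begin{proof}
Spin surgeries on loops arrange that $H_1(W;\Q)=0$, without changing $\sigma$ or $b^+$. Take $f$ as in Lemma~\ref{lem:SW}\,(2), suspended if necessary so that $p$ is even. Put $b=\lceil b^+(W)/2\rceil$, and include $\Rt^{p+b^+(W)}$ into $\Rt^{p+2b}$ in the target. Write $\alpha(Y_i)=2k_i-2n_i$ and $k=\sum k_i$, and let $\theta_i$ be the class on $Z_i$ from Lemma~\ref{lem:lift}.

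Let $\Theta$ be the external product of the Thom class of $\RR^m\oplus\Rt^{p+2b}\oplus\HH^q$ with $\theta_1,\dots,\theta_r$. The $G$-fixed sets of the source and the target of $f$ are homotopy equivalent to $S^m$, and $\wt E^*_\Gamma(S^m)=E^{*-m}(B\Gamma)$. The restriction of $\Theta$ to the fixed set is
\[
y^{(p+s)/2+b}\,x^{2q+2k}.
\]
Since $f$ has degree $\pm1$ on fixed sets, this is also the restriction of $f^*\Theta$. By the Thom isomorphism for the source, it is therefore a multiple of the Euler class
\[
y^{(p+s)/2}\,x^{2q+2n-\sigma(W)/8}.
\]
Apply $\phi$ and compare $t$-adic valuations. This gives $2n-\sigma(W)/8\leq2k+2^{h+1}b$, and $2b\leq b^+(W)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fillings}]
By Lemma~\ref{lem:SW}\,(3) there is an $r_0\geq1$ with $\alpha(\#^{r_0}Y)\leq r_0(\delta(Y)+\epsilon)$. Let $h$ be the maximum of $h(\#^iY)$ over $1\leq i\leq r_0$. Write $r=ar_0+i$ with $a\geq0$ and $1\leq i\leq r_0$. Apply Proposition~\ref{prop:alpha} to $a$ copies of $\#^{r_0}Y$ and one copy of $\#^iY$. We get
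\[
-\frac{\sigma(W)}8\leq(\delta(Y)+\epsilon)\,r+\Big(\alpha(\#^iY)-i\,(\delta(Y)+\epsilon)\Big)+2^h\,(b^+(W)+1).
\]
The middle term takes only finitely many values, so the theorem follows.
\end{proof}

\begin{remark}
Formal group laws were used to prove Borsuk--Ulam theorems in \cite{MN}. The map $\phi$ evaluates a class at a point of exact order four of the formal group, in the spirit of \cite{HKR}. It plays the role of the trace of $j$ in $K$-theoretic proofs of the $\frac{10}8$-theorem.
\end{remark}

\section{Genera of topologically slice knots}\label{sec:knots}
We write $e(F)$ for the normal Euler number of a surface $F$. If $F$ is bounded by a knot in $S^3$, it is taken relative to the Seifert framing. For orientable $F$ it is the self-intersection number. For a surface $F$ in $X$ or in $X^\times$, put
\[
b(X,F)=b_2(X)+b_1(F).
\]
The following results will be used.

\begin{lemma}\label{lem:known}\leavevmode
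\begin{enumerate}
\item \cite{Don,Fur} Every closed spin $4$-manifold $W$ satisfies $-\sigma(W)\leq8b^+(W)$.
\item \cite{DLM} Let $q_3$ be Fr{\o}yshov's mod $2$ instanton invariant \cite{Fro}. If $W$ is a cobordism of integer homology spheres from $Y$ to $Y'$ with $H_1(W;\F)=0$, then
\[
-b^+(W)\leq q_3(Y')-q_3(Y)\leq b^-(W).
\]
Moreover $q_3(\#^m\Sigma(2,3,5))=m$ for $m\geq0$, where $\Sigma(2,3,5)$ is oriented as $(-1)$-surgery on the left-handed trefoil.
\end{enumerate}
\end{lemma}

We begin by converting characteristic surfaces into spin manifolds. The idea goes back to Kervaire and Milnor \cite{KM}; for nonorientable surfaces compare \cite{Yas,Bat}.

\begin{lemma}\label{lem:tospin}
There is a universal constant $c_0\geq1$ with the following property. Let $F$ be a closed surface in the interior of a $4$-manifold $M$, dual to $w_2(M)$. If $e(F)>c_0b_1(F)$, then there is a spin $4$-manifold $W$ with $\partial W=\partial M$ and
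\[
b^+(W)\leq b^+(M)+c_0b_1(F),\qquad-\sigma(W)\geq e(F)-\sigma(M)-c_0b_1(F).
\]
Consequently, if $M$ is closed, every closed characteristic surface $F\subseteq M$ satisfies $e(F)\leq9c_0\,b(M,F)$.
\end{lemma}

\begin{proof}
A surface is dual to $w_2$ exactly when its complement has a spin structure which does not extend across it. Fix such a spin structure on $M\sm F$. The surface $F$ is obtained from a sphere by replacing at most $b_1(F)$ disjoint disks with M\"obius bands or punctured tori. Let $B$ be one of these pieces, and let $N$ be the normal disk bundle of $F$ over $B$. Then $\partial B$ is a knot in $\partial N$, whose exterior inherits a spin structure. Up to diffeomorphism there are finitely many possibilities for the oriented manifold $N$, the surface $B$ and this spin structure. We make the following choices once for each possibility.

Choose a longitude of $\partial B$. The boundary torus of the knot exterior is a spin boundary, so its quadratic form has Arf invariant zero. This form is nonzero on the meridian, so it vanishes on the longitude. Hence the spin structure extends over the longitudinal surgery on $\partial B$. Choose a spin filling of the surgered manifold, which is possible since $\Omega_3^{\mathrm{spin}}=0$, and attach the $2$-handle which undoes the surgery. We obtain a $4$-manifold $N'$ with $\partial N'=\partial N$. The cocore $B'$ of the handle is a disk bounded by $\partial B$, and the spin structure on $\partial N\sm\partial B$ extends over $N'\sm B'$.

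Replace $(N,B)$ by $(N',B')$ in $(M,F)$. The new surface is again dual to $w_2$. The signature and the normal Euler number are additive, so they change by amounts depending only on our finitely many choices. The number $b^+$ increases by at most the rank of $H_2(N',\partial N')$. Take $c_0\geq1$ so that all these quantities are at most $c_0/2$ in absolute value.

After replacing every piece we have a characteristic sphere $S$ in a manifold $M'$, and $k=S\cdot S$ is positive by the hypothesis on $e(F)$. Take the connected sum of $(M',S)$ with $k+1$ copies of $(\ol{\CP^2},\CP^1)$, and blow down the resulting characteristic $(-1)$-sphere. This gives a spin manifold $W$ with $b^+(W)=b^+(M')$ and $-\sigma(W)=k-\sigma(M')$, as required.

Now let $M$ be closed. If $e(F)\leq c_0b_1(F)$, the last claim is clear. Otherwise Lemma~\ref{lem:known}\,(1) for $W$ gives $e(F)\leq\sigma(M)+8b^+(M)+9c_0b_1(F)\leq9c_0\,b(M,F)$.
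\end{proof}

Theorem~\ref{thm:fillings} now bounds the Euler number of a characteristic surface from above.

\begin{proposition}\label{prop:upper}
Let $K$ be a knot, let $n\geq1$ be odd, and put $\delta_+=\max\{\delta(S^3_{-n}(K)),0\}$. There is a constant $C$ such that, for every closed $X$ and every $r\geq1$, each characteristic surface $F\subseteq X^\times$ bounded by $rK$ satisfies
\[
e(F)\leq(n+8\delta_+)\,r+C\,(b(X,F)+1).
\]
\end{proposition}

\begin{proof}
Add $r-1$ bands to $F$ in a collar, so that its boundary becomes the split union of $r$ copies of $K$. Attach a $(-n)$-framed $2$-handle along each copy. The resulting manifold $M$ has
\[
\partial M=\#^rS^3_{-n}(K),\qquad b^+(M)=b^+(X),\qquad\sigma(M)=\sigma(X)-r.
\]
The cores of the handles cap off the surface to a closed surface $\widehat F$, with $b_1(\widehat F)=b_1(F)$ and $e(\widehat F)=e(F)-nr$. Since $n$ is odd, $\widehat F$ is dual to $w_2(M)$, and $\partial M$ has a unique spin structure.

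If $e(\widehat F)\leq c_0b_1(F)$ we are done. Otherwise apply Theorem~\ref{thm:fillings}, with $\epsilon=1/8$, to the manifold $W$ of Lemma~\ref{lem:tospin}. For a constant $C'\geq0$ depending only on $K$ and $n$, we obtain
\[
e(F)-nr-\sigma(X)+r-c_0b_1(F)\leq(8\delta_++1)\,r+8C'\big(b^+(X)+c_0b_1(F)+1\big).
\]
This implies the claim.
\end{proof}

Next we build knots for which this bound is uniform, but which bound simple characteristic surfaces of very large Euler number. The first step is a variant of unknotting by two twists \cite{Suz,Ohy}. The second uses the effect of null-homologous twisting on Seifert forms, as in \cite{McC}.

\begin{lemma}\label{lem:examples}
For every $\ell\geq1$ there is a knot $J$ such that:
\begin{enumerate}
\item $J$ bounds an integrally null-homologous disk in $(\CP^2)^\times$;
\item $J$ bounds a characteristic M\"obius band in $(\CP^2)^\times$ with normal Euler number $4\ell+3$;
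\item one crossing change turns $J$ into a knot $J'$ with Alexander polynomial one.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus knots $T_{2,\pm(2\ell+1)}$ bound M\"obius bands in $B^4$, with normal Euler numbers $4\ell+2$ and $-(4\ell+2)$ in some order. Let $T$ be the one with the positive value, drawn as a closed $2$-braid. Divide it into two arcs $A$ and $A'$, each running once around the braid axis. Every crossing is then between $A$ and $A'$. Twist a small finger whose tip is a common endpoint of the arcs. In this way introduce $\ell$ nugatory crossings between $A$ and $A'$, of sign opposite to that of the braid crossings. Changing these $\ell$ crossings and $\ell$ of the braid crossings gives a diagram of the unknot $U$.

In the diagram of $U$, draw two parallel copies of $A$ on the same side of $A$. Give the nearer copy the crossing information of $U$, and the farther copy that of $T$. Join their ends to form a closed curve $\gamma$. This curve has no self-crossings, so it is unknotted. Banding $U$ to $\gamma$ across the strip between $A$ and its nearer copy produces $T$. Up to sign, $\lk(U,\gamma)$ is the sum of the signs of the changed crossings, which is zero.

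Attach a $(+1)$-framed $2$-handle to $B^4$ along $\gamma$. The result is $(\CP^2)^\times$, and we let $J$ be the image of $U$ in its boundary. Since $\lk(U,\gamma)=0$, a slice disk $\Delta\subseteq B^4$ for $U$ is null-homologous in $(\CP^2)^\times$. This proves (1).

The M\"obius band for $T$ and the band above form a punctured M\"obius band in $B^4$ bounded by $U\cup\gamma$. As $\lk(U,\gamma)=0$, its Euler number relative to the zero framings is $4\ell+2$, and the zero framing of $U$ is the Seifert framing of $J$. Capping off $\gamma$ with the core of the handle gives a M\"obius band bounded by $J$, with Euler number $4\ell+3$. Its union with $\Delta$ is a mod $2$ cycle meeting the cocore once, so it is characteristic. This proves (2).

Choose a Seifert surface $\Sigma$ for $U$ disjoint from $\gamma$, with Seifert form $\vartheta$. After adding a tube which links $\gamma$ once, we may assume that $\mu=\lk(\,\cdot\,,\gamma)\colon H_1(\Sigma;\Z)\to\Z$ is surjective. Then $\mu$ is given by intersection with a properly embedded arc in $\Sigma$. Surgery on $\gamma$ turns $\Sigma$ into a Seifert surface for $J$, with Seifert form $\vartheta-\mu\otimes\mu$. Now insert a full twist in the band of $\Sigma$ whose cocore is this arc. This changes the boundary by one crossing change. For the appropriate direction of twisting, it adds $\mu\otimes\mu$ to the Seifert form. The new boundary $J'$ therefore has the Seifert form $\vartheta$ of the unknot, which proves (3).
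\end{proof}

For even surfaces we use the negative clasped, untwisted Whitehead double $D$ of the left-handed trefoil, which is also the example in \cite{MMRS}. It has Alexander polynomial one and unknotting number one. Definite cobordisms like the one below appear in \cite{HK}.

\begin{lemma}\label{lem:even}
If $F\subseteq X^\times$ is an even surface bounded by $mD$, then $2b_2(X)+b_1(F)\geq m$.
\end{lemma}

\begin{proof}
Let $T_0$ be the left-handed trefoil. The double branched cover of $D$ is $Y=S^3_{-1/2}(T_0\#T_0)$; see \cite[Section~6]{MO}. Start from $\Sigma(2,3,5)=S^3_{-1}(T_0)$. A $(-1)$-framed $2$-handle along a crossing circle with linking number zero leads to $S^3_{-1}(T_0\#T_0)$. A second $(-1)$-framed handle, along a Seifert longitude, leads to $Y$. This cobordism is negative definite and has trivial first homology. Attaching these handles to each summand of $\#^m\Sigma(2,3,5)$, we get $q_3(\#^mY)\geq m$ from Lemma~\ref{lem:known}\,(2).

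Since $F$ is even, some class $\psi\in H^1(X^\times\sm F;\F)$ is nonzero on the meridian. Represent a basis of $H_1(X;\F)$ by disjoint loops in $X^\times\sm F$, adding meridians so that $\psi$ vanishes on them. Surgery on these loops preserves $b_2(X)$, and $\psi$ extends over the result. So we may assume that $H_1(X;\F)=0$.

Let $W$ be the double cover of $X^\times$ branched along $F$. The outer terms of the transfer sequence
\[
H_1(X^\times,F;\F)\longrightarrow H_1(W;\F)\longrightarrow H_1(X^\times;\F)
\]
vanish, so $H_1(W;\F)=0$. From $\chi(W)=2\chi(X^\times)-\chi(F)$ we get $b_2(W)=2b_2(X)+b_1(F)$. Finally $\partial W=\#^mY$, so Lemma~\ref{lem:known}\,(2) gives $q_3(\#^mY)\leq b_2(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell$ with $4\ell+3\geq126c_0+170$. Take $J$ and $J'$ from Lemma~\ref{lem:examples}, and set
\[
K=J'\#5D.
\]
This knot has Alexander polynomial one, and is obtained from $J$ by six crossing changes. Recall that a crossing change is realized by an orientable genus one cobordism in $S^3\times I$. Adding this cobordism to a surface changes neither its homology class nor its Euler number.

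Suppose first that $F$ is even. By Lemma~\ref{lem:examples}\,(1), the concordance inverse $-J'$ bounds an even surface with $b_1=2$ in $(\ol{\CP^2})^\times$. The knot $5rD$ is concordant to $rK\#r(-J')$. Hence it bounds an even surface in $(X\#r\ol{\CP^2})^\times$ with first Betti number $b_1(F)+2r$. Lemma~\ref{lem:even} gives $2(b_2(X)+r)+b_1(F)+2r\geq5r$, so $b(X,F)\geq r/2$.

Now suppose that $F$ is characteristic. We bound $e(F)$ from above and from below.

Each of the six crossing changes can be realized by a $(+1)$-framed $2$-handle along an unknot which links the knot $0$ or $\pm2$ times. Attach these handles to the manifold of Lemma~\ref{lem:examples}\,(1), and attach one more along a meridian. We find that $K$ bounds a disk in $(\#^8\CP^2)^\times$ whose class, in the standard basis, is
\[
a=(1,0,a_1,\dots,a_6),\qquad a_i\in\{0,\pm2\}.
\]
Thus $n=a\cdot a$ is odd and at most $25$. The exterior $V$ of this disk has trivial first homology and boundary $S^3_{-n}(K)$. Its intersection form is $a^\perp$, which is positive definite of rank $7$. Let
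\[
w=\Big(-\sum_i a_i,1,1,\dots,1\Big)\in a^\perp.
\]
All entries of $a+w$ are odd, so $a+w$ is dual to the first Chern class of a spin$^c$ structure. On $V$ this Chern class is dual to $w$, so it vanishes on $\partial V$. As $n$ is odd, the restriction to $\partial V$ is the spin structure. Lemma~\ref{lem:SW}\,(4) gives
\[
8\delta(S^3_{-n}(K))\leq w\cdot w-7=\Big(\sum_ia_i\Big)^2\leq144.
\]
By Proposition~\ref{prop:upper}, there is a constant $C\geq0$ depending only on $K$ such that
\begin{equation}\label{eq:upper}
e(F)\leq169\,r+C\,(b(X,F)+1).
\end{equation}

On the other hand, by Lemma~\ref{lem:examples}\,(2), $K$ bounds a characteristic surface $F_0\subseteq(\CP^2)^\times$ with $b_1(F_0)=13$ and $e(F_0)=4\ell+3$. Glue the boundary connected sum of $r$ copies of $((\CP^2)^\times,F_0)$ to $(-X^\times,F)$. This gives a closed characteristic surface with Euler number $(4\ell+3)r-e(F)$. The last claim of Lemma~\ref{lem:tospin} yields
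\begin{equation}\label{eq:lower}
(4\ell+3)\,r-e(F)\leq9c_0\,(14r+b(X,F)).
\end{equation}
Adding \eqref{eq:upper} and \eqref{eq:lower}, and using the choice of $\ell$, we get
\[
r\leq(C+9c_0)\,(b(X,F)+1).
\]
Apply this to the boundary connected sum of $k$ copies of $(X^\times,F)$, divide by $k$, and let $k\to\infty$. We obtain $r\leq(C+9c_0)\,b(X,F)$. So $\lambda=1/(C+9c_0)$ works in both cases.
\end{proof}

\begin{remark}
The constant $\lambda$ is not explicit, since $C$ depends on the dimension of a finite complex representing a Floer spectrum. This is also why we take multiples of $K$: the constant $C$ in \eqref{eq:upper} depends on $\ell$, while the coefficient of $r$ does not.
\end{remark}

\section{The genus in other homology classes}
It remains to prove the two corollaries and Proposition~\ref{prop:sharp}.

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
Let $p\colon\wt X\to X$ be the cover corresponding to the kernel of $\pi_1(X)\to H_1(X;\F)$, and let $d$ be its degree. Then $p^*$ vanishes on $H^1(X;\F)$, so $p^*H^2(X;\F)\subseteq\{0,w_2(\wt X)\}$.

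The manifold $p^{-1}(X^\times)$ has $d$ boundary spheres. Join them by deleting neighborhoods of $d-1$ arcs disjoint from $p^{-1}(F)$. This gives $\wt X^\times$, in which $p^{-1}(F)$ is bounded by the split union of $d$ copies of $rK$. Every component of $p^{-1}(F)$ meets the boundary. So adding $d-1$ bands produces a connected surface bounded by $drK$, with first Betti number $d\,b_1(F)$. Its class is dual to an element of $p^*H^2(X;\F)$, so it is even or characteristic. Theorem~\ref{thm:main} gives $b_1(F)\geq\lambda r-b_2(\wt X)/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
The surfaces are disjoint and the link is split, so the classes $[F_i]\in H_2(X;\F)$ are pairwise orthogonal. If they are linearly dependent, some nonempty subset sums to zero. Otherwise they form an orthogonal basis, and their sum is characteristic. In either case, banding together $k\geq1$ of the $F_i$ gives an even or characteristic surface bounded by $krK$. Its first Betti number is at most $\sum_ib_1(F_i)$, so Theorem~\ref{thm:main} gives the claim.
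\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use the Norman trick \cite{Nor} in the following form. Suppose that a generically immersed disk or sphere $R$ meets an embedded sphere $S$ of square zero transversely in one point. Then each class $[R]+k[S]$, $k\in\Z$, is represented by an embedded disk or sphere with the same boundary, which meets $S$ once. Indeed, each double point of $R$ can be removed by tubing into a parallel copy of $S$. This changes the class by $\pm[S]$ according to the sign of the double point, and local kinks let us prescribe the signed count.

Let $S_1$ and $S_2$ be the two factors of $S^2\times S^2$. We first find an embedded sphere $S$ of square zero, with $\xi\cdot[S]=1$, which meets $S_2$ once. If $\xi$ pairs nontrivially with one of the factors, label that factor $S_1$ and take $S=S_1$. Otherwise $\xi$ lies in $H_2(X';\F)$. Since $\xi$ is neither zero nor characteristic, it pairs nontrivially with the kernel of $w_2(X')$. So there is a class $\beta\in H_2(X';\Z)$ of even square with $\xi\cdot\beta=1$. Represent $\beta+[S_1]$ by an immersed sphere meeting $S_2$ once. The Norman trick then gives $S$, in the class $\beta+[S_1]-\frac12(\beta\cdot\beta)[S_2]$.

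As $X$ is simply connected, the given knot bounds a generically immersed disk $R$ representing $\xi$. It meets $S$ in an odd number of points. Remove all but one of these by tubing $R$ along $S$ into parallel copies of $S_2$. An even number of copies is used, so the mod $2$ class is unchanged. The Norman trick with $S$ and $k=0$ now gives the required disk.
\end{proof}

\begin{thebibliography}{MMRS22}

\bibitem[Bat14]{Bat} J.~Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. \textbf{21} (2014), 423--436.

\bibitem[DLM26]{DLM} A.~Daemi, X.~Liu, and M.~Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[Don87]{Don} S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

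\bibitem[Fr{\o}23]{Fro} K.~A. Fr{\o}yshov, \emph{Mod 2 instanton homology and 4-manifolds with boundary}, arXiv:2307.01950.

\bibitem[Fur01]{Fur} M.~Furuta, \emph{Monopole equation and the $\frac{11}8$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[Hak26]{Hak} E.~Hakamada, \emph{On intersection forms of spin 4-manifolds with AR homology sphere boundary}, arXiv:2609.35931.

\bibitem[HK12]{HK} M.~Hedden and P.~Kirk, \emph{Instantons, concordance, and Whitehead doubling}, J. Differential Geom. \textbf{91} (2012), 281--319.

\bibitem[HKR00]{HKR} M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem[JW75]{JW} D.~C. Johnson and W.~S. Wilson, \emph{$BP$ operations and Morava's extraordinary $K$-theories}, Math. Z. \textbf{144} (1975), 55--75.

\bibitem[KM61]{KM} M.~A. Kervaire and J.~W. Milnor, \emph{On 2-spheres in 4-manifolds}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1651--1657.

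\bibitem[KPRT22]{KPRT} D.~Kasprowski, M.~Powell, A.~Ray, and P.~Teichner, \emph{Embedding surfaces in 4-manifolds}, arXiv:2201.03961.

\bibitem[Lin17]{Lin} F.~Lin, \emph{The surgery exact triangle in $\Pin(2)$-monopole Floer homology}, Algebr. Geom. Topol. \textbf{17} (2017), 2915--2960.

\bibitem[Man14]{Man14} C.~Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014), 695--728.

\bibitem[Man16]{Man16} C.~Manolescu, \emph{$\Pin(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem[McC21]{McC} D.~McCoy, \emph{Null-homologous twisting and the algebraic genus}, 2019--20 MATRIX Annals (2021), 147--165.

\bibitem[MMP20]{MMP} C.~Manolescu, M.~Marengon, and L.~Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, arXiv:2012.12270.

\bibitem[MMRS22]{MMRS} M.~Marengon, A.~N. Miller, A.~Ray, and A.~I. Stipsicz, \emph{A note on surfaces in $\CP^2$ and $\CP^2\#\CP^2$}, arXiv:2210.12486.

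\bibitem[MN72]{MN} H.~J. Munkholm and M.~Nakaoka, \emph{The Borsuk--Ulam theorem and formal group laws}, Osaka J. Math. \textbf{9} (1972), 337--349.

\bibitem[MO07]{MO} C.~Manolescu and B.~Owens, \emph{A concordance invariant from the Floer homology of double branched covers}, Int. Math. Res. Not. (2007), Art. ID rnm077.

\bibitem[Nor69]{Nor} R.~A. Norman, \emph{Dehn's lemma for certain 4-manifolds}, Invent. Math. \textbf{7} (1969), 143--147.

\bibitem[Ohy94]{Ohy} Y.~Ohyama, \emph{Twisting and unknotting operations}, Rev. Mat. Univ. Complut. Madrid \textbf{7} (1994), 289--305.

\bibitem[Rav86]{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[Sat14]{Sat} K.~Sato, \emph{Non-orientable genus of knots in punctured Spin 4-manifolds}, arXiv:1411.4803.

\bibitem[ST14]{ST} K.~Sato and M.~Tange, \emph{Non-orientable genus of a knot in punctured $\mathbb{C}P^2$}, arXiv:1403.1187.

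\bibitem[Sto17]{Sto17} M.~Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. Lond. Math. Soc. \textbf{115} (2017), 1072--1117.

\bibitem[Sto20]{Sto20} M.~Stoffregen, \emph{$\Pin(2)$-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. \textbf{156} (2020), 199--250.

\bibitem[Str99]{Str} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606.

\bibitem[Suz69]{Suz} S.~Suzuki, \emph{Local knots of 2-spheres in 4-manifolds}, Proc. Japan Acad. \textbf{45} (1969), 34--38.

\bibitem[Yas96]{Yas} A.~Yasuhara, \emph{Connecting lemmas and representing homology classes of simply connected 4-manifolds}, Tokyo J. Math. \textbf{19} (1996), 245--261.

\end{thebibliography}
\end{document}
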